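\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\FM}{\mathbf{M}}
\newcommand{\PM}{\mathbf{P}_{\mathbf{M}}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\vps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\pe}{\partial_\varepsilon}
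\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\ta}{\theta}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\sn}[1]{[\![#1]\!]}

\title[A short proof of the Hilbert expansion]{A short proof of the Hilbert expansion for the Landau equation and the Vlasov-Maxwell-Landau system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lei, Liu, Xiao and Zhao justified the Hilbert expansion for the Landau equation with Coulomb potential on a finite time interval, and for the Vlasov-Maxwell-Landau system up to time $\vps^{-1/3}$. We give one short proof of both results. The remainder is controlled by two energy estimates, which serve for both equations and for all derivatives, and one Cauchy-Schwarz inequality absorbs the velocity growth. The fluid solution need not be small. We also prove the bounds on the coefficients that the time $\vps^{-1/3}$ requires, and we correct one exponent in the Landau estimate to its optimal value.
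\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hilbert proposed to pass from kinetic theory to fluid dynamics by expanding the density in powers of the Knudsen number $\vps$. To make this rigorous, one has to bound the remainder of a truncated expansion uniformly in $\vps$. We do so for the Landau equation
\begin{equation}\label{LE}
\CT F^\vps=\frac1\vps\CC(F^\vps,F^\vps),\qquad \CT=\pa_t+v\cdot\na_x,\qquad (x,v)\in\R^3\times\R^3,
\end{equation}
and for the Vlasov-Maxwell-Landau (VML) system
\begin{equation}\label{VML}
\begin{aligned}
&\CT F^\vps-(E^\vps+v\times B^\vps)\cdot\na_vF^\vps=\frac1\vps\CC(F^\vps,F^\vps),\\
&\pa_tE^\vps-\na_x\times B^\vps=4\pi\int vF^\vps dv,\qquad \pa_tB^\vps+\na_x\times E^\vps=0,\\
&\na_x\cdot E^\vps=4\pi\Big(1-\int F^\vps dv\Big),\qquad \na_x\cdot B^\vps=0.
\end{aligned}
\end{equation}
With the Coulomb kernel $\phi(z)=|z|^{-3}(|z|^2I-z\otimes z)$, the collision operator is
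\begin{equation}\label{C}
\CC(G,H)=\na_v\cdot(a_G\na_vH-b_GH)=a_G:\na_v^2H+8\pi GH,
\end{equation}
where $a_G=\phi*G$ and $b_G=\na_v\cdot a_G=-2(z|z|^{-3})*G$, so that $\na_v\cdot b_G=-8\pi G$.

The two models are treated together. In the \emph{Landau case} all electromagnetic fields are set to zero and the Maxwell equations are deleted.

\subsection{Hilbert expansions}

A function of $v$ is \emph{microscopic} if its integrals against $1,v,|v|^2$ vanish. The function $\CQ(G,H)=\CC(G,H)+\CC(H,G)$ is always microscopic. Fix $k\geq3$ and write
\begin{equation}\label{exp}
[F^\vps,E^\vps,B^\vps]=[F^a,E^a,B^a]+\vps^k[F_R,E_R,B_R],\qquad
[F^a,E^a,B^a]=\sum_{n=0}^{2k-1}\vps^n[F_n,E_n,B_n].
\end{equation}
Here $[E_0,B_0]=[E,B]$, and $F_0$ is the local Maxwellian
\[
\FM=\frac{\rho}{(2\pi\ta)^{3/2}}\exp\Big(-\frac{|v-u|^2}{2\ta}\Big),\qquad \ta=RT,\quad R=\tfrac23 .
\]
Put $K_n=E_n+v\times B_n$, define $K^\vps,K^a,K_R$ likewise, and set
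\[
\CR_n=\CT F_n-\sum_{i+j=n}K_i\cdot\na_vF_j-\sum_{\substack{i+j=n+1\\ i,j\geq1}}\CC(F_i,F_j).
\]
The Hilbert hierarchy consists of the conditions
\begin{equation}\label{hier}
\CQ(\FM,F_{n+1})=\CR_n\quad(0\leq n\leq2k-2),\qquad \CR_{2k-1}\ \text{is microscopic},
\end{equation}
and of the Maxwell equations at each order. The remainder then solves
\begin{equation}\label{rem}
\begin{aligned}
&\CT F_R=\frac1\vps\CQ(F^a,F_R)+\vps^{k-1}\CC(F_R,F_R)+K^\vps\cdot\na_vF_R+K_R\cdot\na_vF^a+S,\\
&\pa_tE_R-\na_x\times B_R=4\pi\int vF_R\,dv,\qquad \pa_tB_R+\na_x\times E_R=0,
\end{aligned}
\end{equation}
where $S=S_1+S_2$ and, with $1\leq i,j\leq2k-1$,
\begin{equation}\label{S}
S_1=-\vps^{k-1}\CR_{2k-1}+\sum_{i+j>2k}\vps^{i+j-k-1}\CC(F_i,F_j),\qquad
S_2=\sum_{i+j\geq2k}\vps^{i+j-k}K_i\cdot\na_vF_j.
\end{equation}
The term $S_1$ is microscopic. The two divergence constraints are imposed on the initial data at each order, and they persist by conservation of charge.

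\subsection{Notations}

We write $(\cdot,\cdot)$ and $|\cdot|_2$ for the inner product and norm of $L^2_v$, and $\lag\cdot,\cdot\rag$ and $\|\cdot\|$ for those of $L^2_{x,v}$ or $L^2_x$. The symbols $\pa^\al$ and $\|\cdot\|_{H^m}$ refer to $x$-derivatives. The constants $C,\delta>0$ and those in $\lesssim$ and $\approx$ are independent of $\vps$. Given $\ta_c=RT_c>0$, let
\[
\mu=(2\pi\ta_c)^{-3/2}e^{-|v|^2/(2\ta_c)},\qquad F_R=\sqrt\FM f^\vps=\sqrt\mu\,h^\vps .
\]
The orthogonal projection of $L^2_v$ onto $\mathrm{span}\{1,v,|v|^2\}\sqrt\FM$ is $\PM$, and $f^\perp=f-\PM f$. With $\vv=(1+|v|^2)^{1/2}$, put
\[
|y|_\sigma^2=\frac{|y|^2+|v\times y|^2}{\vv^3}\quad(y\in\R^3),\qquad
|f|_D^2=\int\big(|\na_vf|_\sigma^2+\vv^{-1}f^2\big)dv,\qquad \|f\|_D^2=\int|f|_D^2dx .
\]
One has $a_\mu y\cdot y\approx|y|_\sigma^2$, so $|\cdot|_D$ is equivalent to the usual dissipation norm \cite[Lemma 3 and Corollary 1]{Guo}. The two cases differ by the following parameters, where $\ell\in\R$ is fixed and $i=0,1,2$:
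\[
\begin{array}{c|c|c|c|c}
 & t_* & \tau & w_i & Y\\ \hline
\text{Landau} & t_e & 1 & 1 & 0\\[1mm]
\text{VML} & \vps^{-1/3} & \vps^{-1/3} &
\vv^{\ell-i}\exp\Big(\dfrac{\vv^2}{8\ta_c\ln(\mathrm e+t)}\Big) &
\dfrac1{8\ta_c(\mathrm e+t)\ln^2(\mathrm e+t)}
\end{array}
\]
We work on $[0,t_*]$. Set $W_i=w_i\mu^{-1/2}$, so that $\pa_tW_i=-Y\vv^2W_i$, and $\sn{G}=\|\vv W_0G\|_{H^2}$.

\subsection{Solutions of fluid equations}

Let $s=\ln(T^{3/2}/\rho)$. The function $\CR_0$ is microscopic exactly when
\begin{equation}\label{EM}
\pa_t\rho+\na_x\cdot(\rho u)=0,\quad
\pa_tu+u\cdot\na_xu+\frac{\na_x(\rho\ta)}\rho+E+u\times B=0,\quad
\pa_ts+u\cdot\na_xs=0 .
\end{equation}
This is the Euler system or, together with the Maxwell equations for $\FM$, the Euler-Maxwell system. We are given a smooth solution $U_0=[\rho-1,u,s,E,B]$ with $\rho$ and $T$ bounded below by a positive constant. In the Landau case it is defined on a finite interval $[0,t_e]$. In the VML case it is defined for all $t\geq0$, with $s=0$ and $B=\na_x\times u$. We assume that
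\begin{equation}\label{decay}
\|U_0(t)\|_{H^{N_*}}+(1+t)^{p_0}\|U_0(t)\|_{W^{N_*,\infty}}\leq C
\end{equation}
for some $p_0>1$ and an integer $N_*$ that is large in terms of $k$, and that
\begin{equation}\label{pinch}
\ta_c<\inf\ta,\qquad \sup\Big(\ta+\frac{|u|^2}2\Big)<
\begin{cases}2\ta_c&\text{(Landau)},\\ \frac43\ta_c&\text{(VML)}.\end{cases}
\end{equation}

These conditions cover the flows of \cite{LLXZ}, which come from \cite{Majda,IP}. For the Euler-Maxwell flow, \eqref{decay} follows by interpolating its $L^\infty$ decay with its bound in a sufficiently high Sobolev space. In \cite{LLXZ} the flow is close to a constant and $T-T_c$ lies between two small positive constants, which gives \eqref{pinch}.

Regarding $\FM$ as a function of $(\rho,u,s)$, we have a unique decomposition
\begin{equation}\label{Fn}
F_n=(\rho_n\pa_\rho+u_n\cdot\na_u+s_n\pa_s)\FM+F_n^{\rm mic},\qquad F_n^{\rm mic}\ \text{microscopic}.
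\end{equation}
Put $U_n=[\rho_n,u_n,s_n,E_n,B_n]$. We prescribe
\begin{equation}\label{data}
U_n(0)\in H^{m_n}\quad(1\leq n\leq2k-1),\qquad m_n=4k-2n+4 .
\end{equation}
This follows from the hypothesis on the coefficients in \cite{LLXZ}, taken with its smallest index $N=2$.

\subsection{Main results}

The energy and the dissipation rate are
\begin{align*}
\CE&=\sum_{|\al|\leq2}\vps^{|\al|}\Big(\|\pa^\al f^\vps\|^2+\|\pa^\al[E_R,B_R]\|^2+\frac\vps\tau\|w_{|\al|}\pa^\al h^\vps\|^2\Big),\\
\cD&=\sum_{|\al|\leq2}\vps^{|\al|}\Big(\frac1\vps\|\pa^\al(\mathbf I-\PM)f^\vps\|_D^2+\frac1\tau\|w_{|\al|}\pa^\al h^\vps\|_D^2+\frac{\vps Y}\tau\|\vv w_{|\al|}\pa^\al h^\vps\|^2\Big).
\end{align*}
They are equivalent to the functionals of \cite{LLXZ}, except that $\cD$ is larger in the Landau case. A \emph{solution} is a distributional solution with $\CE\in L^\infty_t$ and $\cD\in L^1_t$. This is the regularity obtained in \cite{LLXZ}, where such solutions are called smooth.

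\begin{theorem}[Landau equation]\label{thmL}
Let $k\geq3$ and assume \eqref{decay}, \eqref{pinch} and \eqref{data}. Suppose that $F^\vps(0)\geq0$ has the form \eqref{exp} with $\CE(0)\lesssim1$. Then, for all small $\vps$, \eqref{LE} has a unique solution on $[0,t_e]$. It is nonnegative, and
\begin{gather}
\sup_{[0,t_e]}\CE+\int_0^{t_e}\cD\,dt\lesssim\CE(0)+\vps\int_0^{t_e}\sn{S}^2dt\lesssim\CE(0)+\vps^{2k-1},\label{estL}\\
\sup_{[0,t_e]}\|\FM^{-1/2}(F^\vps-\FM)\|_{H^2}\lesssim\vps.\notag
\end{gather}
\end{theorem}

\begin{theorem}[VML system]\label{thmV}
Let $k\geq3$ and assume \eqref{decay}, \eqref{pinch} and \eqref{data}. Suppose that the initial data have the form \eqref{exp} with $F^\vps(0)\geq0$ and $\CE(0)\lesssim1$. Then, for all small $\vps$, \eqref{VML} has a unique solution on $[0,\vps^{-1/3}]$. On this interval $F^\vps\geq0$, and
\begin{gather*}
\CE(t)+\int_0^t\cD\,dt'\lesssim\CE(0)+1,\\
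\|\FM^{-1/2}(F^\vps-\FM)\|_{H^2}+\|[E^\vps-E,B^\vps-B]\|_{H^2}\lesssim\vps^{2/3}.
\end{gather*}
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{LLXZ}, with one necessary correction. The last term of \eqref{estL} is printed there as $\vps^{2k+3}$, because the remainder equation is written with a source of size $\vps^{k+1}$. For a source of that size, \eqref{estL} gives exactly $\vps^{2k+3}$. The source in \cite{LLXZ}, however, omits $\CR_{2k-1}$ and the factor $\vps^{-1}$ in front of $\CC$. Remark \ref{sharp} shows that the power of $\vps$ given by the first inequality in \eqref{estL} is optimal, and that in general it is $\vps^{2k-1}$.
\end{remark}

\subsection{Literature}

For the cutoff Boltzmann equation the expansion was justified by Caflisch \cite{Caf}, who used a global Maxwellian to control large velocities. Guo-Jang-Jiang \cite{GJJ} recast the argument in an $L^2$-$L^\infty$ setting, which Guo-Jang \cite{GJ} and Guo-Xiao \cite{GX} extended to charged particles and long times. For Landau collisions, Ouyang-Wu-Xiao \cite{OWX} treated the relativistic models, and Duan-Yang-Yu \cite{DYY} obtained the Euler limit of \eqref{LE} by a macro-micro decomposition.

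The closest work is that of Lei-Liu-Xiao-Zhao \cite{LLXZ}, continued in \cite{LLXZ2}. From it we take the functionals $\CE$ and $\cD$ and the plan of coupling an estimate for $f^\vps$ with one for $h^\vps$. The factors $\vps^{|\al|}$ appear in \cite{OWX}, and the weights $w_i$ combine devices of Guo \cite{GuoVPL} and Duan-Yang-Zhao \cite{DYZ}. Differentiating the density before dividing by a Maxwellian is familiar from the energy method of Liu-Yang-Yu \cite{LYY}. Lemmas \ref{tri} and \ref{gar} are variants of estimates in \cite{Guo,SG,CM}. Lemma \ref{inv} extends the decay of the Burnett functions \cite{DY}, by a Gaussian barrier of the kind used in \cite{Sn}. The Klein-Gordon structure and the transported vorticity in Section \ref{growth} are standard for the Euler-Maxwell system \cite{GM,IP}.

\subsection{Strategies and ideas}

The main obstacle is that $\CT\FM/\FM$ grows like $|v|^3$, while the collisions dissipate only with the weight $\vv^{-1}$. In \cite{LLXZ} the velocity space is cut at an $\vps$-dependent radius, and twelve energy inequalities are derived, one for each model, weight and order of derivative. Three observations reduce them to two.

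First, we apply $(\sqrt\vps\pa_x)^\al$ to $F_R$ itself and use the weights only as multipliers. The derivatives of $\FM$, the correction $F^a-\FM$ and the nonlinearity then form a single small microscopic perturbation of $\CQ(\FM,\cdot)$. No commutator with $\PM$ enters the energy estimates.

Second, $h^\vps$ dominates $f^\vps$ with every polynomial weight. For $f=f^\vps$ and any $m$, therefore,
\[
\|\vv^mf^\perp\|_D^2\lesssim\|f^\perp\|_D\|\vv^{2m}f^\perp\|_D\lesssim\|f^\perp\|_D\|w_0h^\vps\|_D\leq\sqrt{\vps\tau}\,\cD .
\]
Since $\vps\tau\to0$, any power of $v$ and one velocity derivative are harmless in the estimate for $f^\vps$. This disposes of the cubic growth and of the Lorentz force at once.

Third, one integration by parts shows that $\CC(\FM,\cdot)$ is dissipative at large velocities in the weight $W_i$. So we never linearize around $\mu$, and $\FM-\mu$ need not be small.

As for the coefficients, they are finite combinations of fixed profiles in $(v-u)/\sqrt\ta$, so they need no energy estimates with velocity derivatives. Their growth in time does need care. The induction for the bound $(1+t)^n$ in \cite[Lemma 4.1]{LLXZ} does not account for the quadratic terms with $i+j=n$, which already have that size and must still be integrated in time. With these terms the energy method gives only $(1+t)^{2n-1}$, which is too weak for Theorem \ref{thmV}. We prove a sufficient bound by using dispersion for $U_1$ and $U_2$.

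Beyond textbook analysis, we quote two results: Guo's coercivity estimate and the Strichartz estimate for the free Klein-Gordon equation. Section \ref{pre} collects the estimates for the collision operator. Section \ref{main} proves both theorems, apart from the growth bound for the VML coefficients, which is proved in Section \ref{growth}.

\section{Preliminaries}\label{pre}

Each $W_i$ has the form $c(t)\vv^je^{\lambda|v|^2/2}$ with $c\approx1$. Here $\lambda=\frac1{2\ta_c}$ in the Landau case, and $\frac1{2\ta_c}\leq\lambda\leq\frac3{4\ta_c}$ in the VML case. Thus \eqref{pinch} gives $q_0<1$ such that, for every $m$,
\begin{equation}\label{order}
\lambda\big(\ta+\tfrac12|u|^2\big)\leq q_0,\qquad
\vv^m\FM^{-1/2}\lesssim W_2\leq W_1\leq W_0\lesssim\FM^{-q_0}.
\end{equation}
Call a weight $W>0$ \emph{admissible} if $|\na_v\ln W|_\sigma\lesssim\vv^{-1/2}$. All products of powers of $\vv$, $\FM$ and $W_i$ are admissible, uniformly in $(t,x)$. For an admissible weight,
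\begin{equation}\label{WD}
|WH|_D^2\approx\int W^2\big(|\na_vH|_\sigma^2+\vv^{-1}H^2\big)dv .
\end{equation}
In particular, up to a constant, $|WH|_D$ is monotone in $W$.

\begin{lemma}\label{tri}
If $W$ is admissible, then $|(\CC(G,H),W\varphi)|\lesssim|\vv^7G|_2\,|WH|_D\,|\varphi|_D$.
\end{lemma}

\begin{proof}
We have $\phi(z)y\cdot y=|z\times y|^2/|z|^3$. Separating $|v-v'|\leq1$ from $|v-v'|>1$ gives
\[
\phi(v-v')y\cdot y\lesssim\lag v'\rag^5\big(1+|v-v'|^{-1}\big)|y|_\sigma^2 .
\]
Hence $|a_Gy\cdot y'|\lesssim|\vv^7G|_2|y|_\sigma|y'|_\sigma$ by Cauchy-Schwarz. The same separation gives
\[
|b_G|\lesssim\vv^{-2}|\vv^7G|_2+\vv^{-3}J,\qquad J=\big(\mathbf 1_{|z|\leq1}|z|^{-2}\big)*\big(\vv^3|G|\big).
\]
Young's inequality gives $|J|_{L^3}\lesssim|\vv^3G|_2$, and Sobolev's gives $|\vv^{-3/2}WH|_{L^6}\lesssim|WH|_D$. Therefore $|\vv^{3/2}b_GWH|_2\lesssim|\vv^7G|_2|WH|_D$. Now write
\[
(\CC(G,H),W\varphi)=-\int\big(a_GW\na_vH-b_GWH\big)\cdot\big(\na_v\varphi+\varphi\na_v\ln W\big)dv,
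\]
and use \eqref{WD} and $|y|\leq\vv^{3/2}|y|_\sigma$.
\end{proof}

Let $\xi=(v-u)/\sqrt\ta$ and $\mm(\xi)=(2\pi)^{-3/2}e^{-|\xi|^2/2}$. The substitution $v\mapsto\xi$ commutes with $\CC$ and changes $|\cdot|_\sigma$ and $|\cdot|_D$ by bounded factors. So $a_\FM y\cdot y\approx|y|^2_\sigma$, and Guo's coercivity estimate \cite[Lemma 5]{Guo}, stated for one fixed Maxwellian, holds uniformly in $(t,x)$:
\begin{equation}\label{coer}
\big(\CQ(\FM,\sqrt\FM f),\FM^{-1/2}f\big)\leq-\delta|f^\perp|_D^2 .
\end{equation}
For the other weights a weaker inequality is enough.

\begin{lemma}\label{gar}
Let $W=W_i$ or $W=\vv^7$. Then
\[
(\CC(\FM,H),W^2H)\leq-\delta|WH|_D^2+C|\vv^7H|_2^2,
\]
and the same holds with $\CQ$ in place of $\CC$.
\end{lemma}

\begin{proof}
With $h=WH$ and $\eta=\na_v\ln W$, integration by parts gives
\[
(\CC(\FM,H),W^2H)=-\int a_\FM\na_vh\cdot\na_vh\,dv+\int Vh^2dv,\qquad V=a_\FM\eta\cdot\eta+b_\FM\cdot\eta+4\pi\FM .
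\]
The function $V$ is bounded, which settles the case $W=\vv^7$. For $W=W_i$ we have $\eta=(\lambda+j\vv^{-2})v$. As $|v|\to\infty$, uniformly in $(t,x)$,
\[
|v|\,a_\FM v\cdot v=|v|\int\frac{|v\times v'|^2}{|v-v'|^3}\FM(v')dv'\leq\rho(2\ta+|u|^2)+o(1),\qquad |v|\,b_\FM\cdot v=-2\rho+o(1).
\]
By \eqref{order}, $|v|V\leq-2\rho\lambda(1-q_0)+o(1)$. So $V\leq-\delta\vv^{-1}$ outside a fixed ball, which proves the claim for $\CC$. The extra term in $\CQ$ is $O(|\vv^7H|_2|WH|_D)$ by Lemma \ref{tri}.
\end{proof}

Let $\CG$ be the space of smooth functions $\psi(\xi)$ with $|\na^j\psi|\leq C_{j,q}\mm^q$ for all $j\geq0$ and $0<q<1$. It is stable under differentiation, under multiplication by polynomials and, by \eqref{C}, under $\CC$.

\begin{lemma}\label{inv}
For each microscopic $\psi\in\CG$ there is a unique microscopic $H\in\CG$ with $\CQ(\mm,H)=\psi$.
\end{lemma}

\begin{proof}
Lemma \ref{tri}, \eqref{coer} and the Lax-Milgram theorem give a unique microscopic solution with $|\mm^{-1/2}H|_D<\infty$. By \eqref{C},
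\[
a_\mm:\na^2H=\tilde\psi:=\psi-16\pi\mm H-a_H:\na^2\mm .
\]
All derivatives of $a_\mm$ are bounded and $a_\mm\gtrsim\lag\xi\rag^{-3}I$. So the interior elliptic estimates on the unit ball around $\xi$ hold with constants polynomial in $\lag\xi\rag$. Suppose that the $H^j$ norm of $H$ on this ball decays faster than every power of $|\xi|$, as it does for $j=1$. Then $a_H$ has $j$ bounded derivatives, $\tilde\psi$ decays in the same sense, and the supposition holds for $j+2$. Hence $H$ is a Schwartz function and $\tilde\psi\in\CG$.

From $\CC(\mm,\mm)=0$ we get $a_\mm\xi\cdot\xi\leq\operatorname{tr}a_\mm$, and so
\[
a_\mm:\na^2\mm^q\leq-q(1-q)(\operatorname{tr}a_\mm)\mm^q\leq-c_q\lag\xi\rag^{-1}\mm^q,\qquad c_q>0 .
\]
The maximum principle, applied to $C_q\mm^q\pm H$ with $C_q$ large, gives $|H|\leq C_q\mm^q$ for every $q<1$. The interior estimates extend this to all derivatives.
\end{proof}

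Finally we record two product inequalities on $\R^3_x$. For $\beta\leq\al$ and $|\al|=i\leq2$,
\begin{align}
\|\pa^\beta g_1\,\pa^{\al-\beta}g_2\|&\lesssim\|g_1\|_{H^2}\|g_2\|_{H^i},\label{pr1}\\
\|\pa^\beta g_1\,\pa^{\al-\beta}g_2\|&\lesssim\|g_1\|_{H^2}\|g_2\|_{H^{i-1}}^{1/2}\|g_2\|_{H^i}^{1/2}\qquad\text{if }\beta\neq0 .\label{pr2}
\end{align}
For $|\beta|=0,1,2$ use H\"older's inequality with the exponents $(\infty,2)$, $(6,3)$, $(2,\infty)$, together with $\|g\|_{L^3}^2\lesssim\|g\|\|g\|_{H^1}$ and $\|g\|_{L^\infty}^2\lesssim\|g\|_{H^1}\|g\|_{H^2}$. The same proof applies to functions with values in Hilbert spaces, with the product of the norms on the left.

\section{Hilbert expansion for the Landau equation and the VML system}\label{main}

Put $\omega(t)=(1+t)^{-p_0}+\tau^{-1}$. In both cases $\vps\tau^3\leq1$, and hence
\begin{equation}\label{om}
\int_0^{t_*}\omega\,dt\lesssim1,\qquad \tau^{-1}\leq\omega\leq2,\qquad \vps\tau\leq\sqrt{\vps\omega}\leq\omega,\qquad \vps\tau\leq\vps^{2/3}.
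\end{equation}

\subsection{The coefficients}

Let $\mathbb L$ be the linearization at $U_0$ of \eqref{EM} and of the two evolution equations of Maxwell. It acts on $\dot U=[\dot\rho,\dot u,\dot s,\dot E,\dot B]$. It is symmetrizable hyperbolic, with energy density
\[
\frac{(P_\rho\dot\rho+P_s\dot s)^2}{\rho P_\rho}+\rho|\dot u|^2+\dot s^2+\frac{|\dot E|^2+|\dot B|^2}{4\pi},\qquad P(\rho,s)=\rho\ta .
\]
In the energy identity the two terms in $\rho\dot u\cdot\dot E$ cancel. All other terms, including the commutators with $\pa^\al$, have coefficients $O((1+t)^{-p_0})$. So $\mathbb L\dot U=G$ is well posed, and
\begin{equation}\label{lin}
\|\dot U(t)\|_{H^m}\lesssim\|\dot U(0)\|_{H^m}+\int_0^t\|G\|_{H^m}dt'
\end{equation}
uniformly in $t$.

For $1\leq n\leq2k$, let $\CA_n$ be the set of finite sums of monomials
\begin{equation}\label{mon}
c\;\pa^{\al_1}U_{i_1}\cdots\pa^{\al_d}U_{i_d},\qquad d\geq0,\quad i_l\geq1,\quad\sum_l(i_l+|\al_l|)\leq n .
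\end{equation}
Each factor stands for one component. The coefficient $c$ is a smooth function of $U_0$ and finitely many of its $x$-derivatives, and $c(0)=0$ if $d=0$. Let $\CA_n'$ consist of the sums in which $U_n$ does not occur. We write $\CA_n\CG$ for the finite sums of terms $A(t,x)\psi(\xi)$ with $A\in\CA_n$ and $\psi\in\CG$, and similarly $\CA_n'\CG$. Since $m_i-m_n=2(n-i)$, every factor $\pa^\al U_i$ of a monomial in $\CA_n'$ satisfies
\begin{equation}\label{count}
|\al|+m_n+1\leq m_i,\qquad\text{with strict inequality if }d\geq2 .
\end{equation}

\begin{lemma}\label{coef}
The hierarchy \eqref{hier} with the data \eqref{data} has a solution such that, for $1\leq n\leq2k-1$, $U_n\in C_tH^{m_n}$, $F_n\in\CA_n\CG$ and $\CR_n\in\CA_{n+1}'\CG$. Moreover
\begin{equation}\label{Un}
\mathbb LU_n=G_n,\qquad G_n\in\CA_n'+\na_x\CA_n',
\end{equation}
where $G_n$ enters only the equations for $u_n$ and $s_n$.
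\end{lemma}

\begin{proof}
By \eqref{EM}, $\CR_0$ is microscopic and belongs to $\CA_1'\CG$. Suppose that $\CR_{n-1}\in\CA_n'\CG$ is microscopic. After projecting its profiles $\psi$, we may take each of them to be microscopic. Since $\FM=\rho\ta^{-3/2}\mm(\xi)$, Lemma \ref{inv} determines $F_n^{\rm mic}\in\CA_n'\CG$ from $\CQ(\FM,F_n^{\rm mic})=\CR_{n-1}$.

Now insert \eqref{Fn} into the five moments of $\CR_n$. The terms containing $U_n$ form the linearization of the moments of $\CR_0$, that is, of \eqref{EM} in conservation form. The collision terms and $\pa_tF_n^{\rm mic}$ have zero moments. The remaining terms have zero mass, and their other moments lie in $\CA_n'+\na_x\CA_n'$. So the Maxwell equations and the condition that $\CR_n$ be microscopic take the form \eqref{Un}. By \eqref{count}, $G_n\in C_tH^{m_n}$, and we solve for $U_n$.

Finally, \eqref{Un} gives $\pa_tU_i\in\CA_{i+1}'$ for $i\leq n$. The chain rule and $v=u+\sqrt\ta\xi$ then give $\CR_n\in\CA_{n+1}'\CG$.
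\end{proof}

\begin{lemma}\label{gr}
With time norms taken over $[0,t_*]$,
\[
\|A\|_{L^\infty H^{m_n}}\lesssim\tau^{(3n-1)/2}\quad(A\in\CA_n,\ n<2k),\qquad
\|A\|_{L^2H^2}\lesssim\tau^{3k-3/2}\quad(A\in\CA_{2k}').
\]
\end{lemma}

In the Landau case $\tau=1$, and this follows from Lemma \ref{coef} and \eqref{count}. The VML case is proved in Section \ref{growth}. The estimates for the remainder use only the following consequence.

\begin{lemma}\label{app}
Let $r=\vps\sn{S_1}^2+\tau\sn{S_2}^2$. Then $\int_0^{t_*}r\,dt\lesssim1$, and $r\lesssim\vps^{2k-1}$ in the Landau case. Moreover, for $|\beta|\leq2$ and $t\leq t_*$,
\begin{equation}\label{Fa}
\sup_x|\vv^3W_0\pa^\beta(F^a-\FM)|_D+\sn{F^a-\FM}+\|[E^a-E,B^a-B]\|_{H^4}\lesssim\vps\tau .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{order} the profiles in $\CG$ absorb all the weights, so only the factors $A$ matter. This settles the Landau case. In the VML case Lemma \ref{gr} bounds the factors of $\vps^n[F_n,E_n,B_n]$ in $H^4$ by a multiple of $\vps^{n/2}\tau^{-1/2}\leq\vps\tau$. This gives \eqref{Fa}. It also shows that $\sn{S_2}\lesssim\tau^{-1}$ and that the sum in $S_1$ is $O(\vps^{-1/2}\tau^{-1})$. Lastly, $\vps^{2k-1}\int_0^{t_*}\sn{\CR_{2k-1}}^2dt\lesssim\vps^{2k-1}\tau^{6k-3}=1$.
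\end{proof}

\subsection{The remainder}

Let $\pe^\al=\vps^{|\al|/2}\pa^\al$. For $|\al|\leq2$ put
\[
g_\al=\pe^\al F_R,\qquad f_\al=\FM^{-1/2}g_\al,\qquad h_\al=W_{|\al|}g_\al,\qquad e_\al=\pe^\al[E_R,B_R],
\]
and denote the families $(f_\al)$, $(h_\al)$, $(e_\al)$ by $\ff,\hh,\ee$. We use
\begin{align*}
X_1&=\|\sqrt\ta\,\ff\|^2+\frac1{4\pi}\|\ee\|^2, & X&=X_1+\frac\vps\tau\|\hh\|^2,\\
Z_h&=\frac1\vps\|\hh\|_D^2+Y\|\vv\hh\|^2, & Z&=\frac1\vps\|\ff^\perp\|_D^2+\frac\vps\tau Z_h .
\end{align*}
In particular $\|\ff^\perp\|_D^2\leq\vps Z$ and $\|\hh\|_D^2\leq\tau Z$. The terms with velocity growth will be measured by
\[
N^2=X_1+\|\vv^4\ff\|_D^2 .
\]

\begin{lemma}\label{key}
We have $N^2\lesssim X+\sqrt{\vps\tau}\,Z$. For small $\vps$, also $\CE\approx X$ and $\cD\lesssim Z+\omega X$.
\end{lemma}

\begin{proof}
Every polynomially weighted $D$-norm of $\PM\ff$ is $O(\|\ff\|)$. So \eqref{WD}, Cauchy-Schwarz and \eqref{order} give
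\[
\|\vv^4\ff\|_D^2\lesssim\|\ff\|^2+\|\ff^\perp\|_D\|\vv^8\ff^\perp\|_D\lesssim\|\ff\|^2+\|\ff^\perp\|_D\|\hh\|_D\lesssim X+\sqrt{\vps\tau}\,Z .
\]
By the Leibniz rule, $\pe^\al f^\vps-f_\al$ is a sum of the $f_\gamma$ multiplied by polynomials in $v$ of degree at most four, with coefficients $O(\sqrt\vps\,\omega)$. Since $\vps\|\vv^4\ff\|^2\lesssim\vps\|\ff\|\|\hh\|\lesssim\sqrt{\vps\tau}X$, we get $\CE\approx X$. Likewise $\|\pe^\al\PM f^\vps-\PM f_\al\|_D\lesssim\sqrt\vps\,\omega\|\ff\|$. Hence $\cD\lesssim Z+\omega N^2\lesssim Z+\omega X$.
\end{proof}

In the rest of this subsection $\vps$ is small, and we consider a solution with
\begin{equation}\label{aps}
X_1\leq\vps^{-2}.
\end{equation}
Since $k\geq3$, this implies
\begin{equation}\label{small}
\vps^k\big(\|\vv^7F_R\|_{H^2}+\|[E_R,B_R]\|_{H^2}\big)\lesssim\vps^{k-1}X_1^{1/2}\leq\vps .
\end{equation}
Applying $\pe^\al$ to \eqref{rem} gives
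\begin{equation}\label{ga}
\CT g_\al=\frac1\vps\CQ(\FM,g_\al)+\frac1\vps\CN_\al+\pe^\al(K^\vps\cdot\na_vF_R)+\pe^\al(K_R\cdot\na_vF^a)+\pe^\al S,
\end{equation}
with the microscopic term
\[
\CN_\al=\pe^\al\CQ(F^a,F_R)-\CQ(\FM,g_\al)+\vps^k\pe^\al\CC(F_R,F_R).
\]

\begin{lemma}\label{Nal}
For $W=\FM^{-1/2}$ and for $W=W_{|\al|}$,
\[
|\lag\CN_\al,W\varphi\rag|\lesssim\Big(\sqrt{\vps\omega}\sum_{\gamma\leq\al}\|Wg_\gamma\|_D+\vps\|\hh\|_D\Big)\|\varphi\|_D .
\]
\end{lemma}

\begin{proof}
The linear part of $\CN_\al$ is a sum of terms $\CQ(G,g_\gamma)$, where $G=F^a-\FM$ or $G=\pe^\beta F^a$ with $\beta\neq0$. By \eqref{decay}, \eqref{Fa} and \eqref{om}, $\sup_x|WG|_D\lesssim\vps\tau+\sqrt\vps\,\omega\lesssim\sqrt{\vps\omega}$. Apply Lemma \ref{tri}, noting that $|\vv^7H|_2\lesssim|WH|_D$. For the quadratic part, Lemma \ref{tri}, the bound $W\lesssim W_{|\al|}$ and \eqref{pr1} give $\vps^k\|\vv^7F_R\|_{H^2}\|\hh\|_D\|\varphi\|_D$. Now use \eqref{small}.
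\end{proof}

For the Lorentz terms we use that, for all vectors $E',B',y$,
\begin{equation}\label{lor}
|(E'+v\times B')\cdot y|\leq|E'||y|+|B'||v\times y|\leq|[E',B']|\,\vv^{3/2}|y|_\sigma .
\end{equation}

The two energy identities below are valid at the regularity of a solution. Indeed, let $\chi$ be a radial cutoff in $v$, and let $\varphi=\chi\sqrt\ta f_\al$ or $\varphi=\chi h_\al$. Then $\varphi\in L^2_{t,x}H^1_v$ and $\CT\varphi\in L^2_{t,x}H^{-1}_v$. Mollification in $x$ commutes with $\CT$, so $\frac d{dt}\|\varphi\|^2=2\lag\CT\varphi,\varphi\rag$. After the integrations by parts, the bounds below allow $\chi\to1$ by dominated convergence.

\begin{proposition}\label{pf}
Under \eqref{aps}, with $\Theta=\omega N^2+r$,
\[
\frac d{dt}X_1+\frac\delta\vps\|\ff^\perp\|_D^2\lesssim\Theta+\sqrt{\Theta Z}+\sqrt{\vps\tau}\,Z .
\]
\end{proposition}

\begin{proof}
Test \eqref{ga} with $\ta g_\al/\FM$. Since $|\CT(\ta/\FM)|\lesssim\omega\vv^3/\FM$, the left side is $\frac12\frac d{dt}\|\sqrt\ta f_\al\|^2+O(\omega N^2)$. We take the five terms on the right in order.

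The first is at most $-\delta\vps^{-1}\|f_\al^\perp\|_D^2$ by \eqref{coer}.

In the second, $f_\al$ may be replaced by $f_\al^\perp$, because $\CN_\al$ is microscopic. Lemma \ref{Nal} bounds it by a multiple of
\[
\vps^{-1}\big(\sqrt{\vps\omega}\,N+\vps\sqrt{\tau Z}\big)\sqrt{\vps Z}\leq\sqrt{\Theta Z}+\sqrt{\vps\tau}\,Z .
\]

In the third, write $K^\vps=K^a+\vps^kK_R$ and use \eqref{lor}. Since $\|[E^a,B^a]\|_{W^{2,\infty}}\lesssim\omega$, the part with $K^a$ is $O(\omega N^2)$. By \eqref{order}, \eqref{pr1} and \eqref{small}, the other part is $O(\vps\|\hh\|_D^2)=O(\vps\tau Z)$.

In the fourth, $F^a-\FM$, the $x$-derivatives of $F^a$ and $u$ are all $O(\omega)$. Up to $O(\omega N^2)$ this term therefore equals
\[
\lag\pe^\al K_R\cdot\na_v\FM,\ta g_\al/\FM\rag=-\lag v\cdot\pe^\al E_R,g_\al\rag+O(\omega N^2)=-\frac1{8\pi}\frac d{dt}\|e_\al\|^2+O(\omega N^2),
\]
by the Maxwell equations in \eqref{rem}.

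Since $S_1$ is microscopic, the fifth is $O(\sn{S_1}\sqrt{\vps Z}+\sn{S_2}N)=O(\sqrt{\Theta Z}+\Theta)$. It remains to sum over $\al$.
\end{proof}

\begin{proposition}\label{ph}
Under \eqref{aps},
\[
\frac d{dt}\|\hh\|^2+\delta Z_h\lesssim\frac1\vps X_1+r .
\]
\end{proposition}

\begin{proof}
Let $i=|\al|$ and test \eqref{ga} with $W_i^2g_\al$. The left side is $\frac12\frac d{dt}\|h_\al\|^2+Y\|\vv h_\al\|^2$. By Lemma \ref{gar} the first term on the right is at most $-\delta\vps^{-1}\|h_\al\|_D^2+C\vps^{-1}X_1$. By Lemma \ref{Nal} the second is $O(\sqrt\vps Z_h)$. By \eqref{order} and \eqref{Fa}, the last two are bounded by a multiple of
\[
\big(\|\ee\|+\sn{S}\big)\|\hh\|_D\lesssim\sqrt{(\vps X_1+r)Z_h}.
\]

The third term is present only in the VML case, where $Y\gtrsim\vps^{2/5}$ on $[0,t_*]$ and $\|[E^\vps,B^\vps]\|_{H^2}\lesssim1$. Suppose first that no derivative falls on $K^\vps$. As $W_i$ is radial, integration by parts and H\"older's inequality give
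\[
|\lag K^\vps\cdot\na_vg_\al,W_i^2g_\al\rag|=|\lag E^\vps\cdot\na_v\ln W_i,h_\al^2\rag|\lesssim\|\hh\|_D^{2/3}\|\vv\hh\|^{4/3}\leq(\vps/Y^2)^{1/3}Z_h .
\]
For $\beta\neq0$ use \eqref{lor}, then \eqref{pr2} at fixed $v$, and then Cauchy-Schwarz in $v$. Since $\vv^{1/2}W_i=(W_{i-1}W_i)^{1/2}$, we obtain
\[
|\lag\pe^\beta K^\vps\cdot\na_vg_{\al-\beta},W_i^2g_\al\rag|\lesssim\|\hh\|_D\|\vv\hh\|\leq(\vps/Y)^{1/2}Z_h .
\]
Both coefficients tend to zero with $\vps$. Sum over $\al$ and absorb the small multiples of $Z_h$.
\end{proof}

Add $\vps/\tau$ times Proposition \ref{ph} to Proposition \ref{pf}. Young's inequality, Lemma \ref{key} and \eqref{om} give $\frac d{dt}X+\delta Z\lesssim\omega X+r$. By Gronwall's inequality and Lemma \ref{key} again,
\begin{equation}\label{apr}
\CE(t)+\int_0^t\cD\,dt'\lesssim\CE(0)+\int_0^tr\,dt'\lesssim1
\end{equation}
whenever $t\leq t_*$ and \eqref{aps} holds on $[0,t]$.

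\subsection{Proof of Theorems \ref{thmL} and \ref{thmV}}

Fix a small $\vps$.

\medskip\noindent\emph{Step 1. Existence and estimates.}
In the unknown $y=[W_0F_R,E_R,B_R]$, write \eqref{rem} as $y'=\Phi(t,y)$. Since $W_i/W_0$ does not depend on $t$, the formula $\|y\|_\CH^2=\|\hh\|^2+\|\ee\|^2$ defines a fixed Hilbert norm, and
\[
X_1\lesssim\|y\|_\CH^2\lesssim\vps^{-4/3}X .
\]
In particular $\|y\|_\CH^2\leq2\vps^{-3/2}$ implies \eqref{aps}. For such $y\in C_c^\infty$, the computation in Proposition \ref{ph} and the energy identity for the Maxwell equations give
\[
2(\Phi(t,y),y)_\CH+\delta Z_h\leq C\vps^{-1}\|y\|_\CH^2+Cr .
\]

Suppose that $\|y(t_0)\|_\CH^2\leq\vps^{-3/2}$. Project the equation orthogonally in $\CH$ onto increasing finite-dimensional subspaces of $C_c^\infty$ whose union is dense in $C_c^\infty$. By the last inequality, the Galerkin solutions $y_j$ exist on $[t_0,t_0+c\vps]\cap[0,t_*]$ for a fixed $c>0$. They satisfy $\|y_j\|_\CH^2\leq2\vps^{-3/2}$, and $\int Z_h\,dt$ is bounded uniformly in $j$. So they are bounded in $L^2_tH^1_{\rm loc}$, with derivatives in both $x$ and $v$, and their Galerkin coefficients are equicontinuous in $t$.

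A subsequence therefore converges weakly in $\CH$ for every $t$, and strongly in $L^2_{\rm loc}$. Together with the uniform Gaussian tails in $v$, this lets us pass to the limit in the quadratic terms. The limit satisfies $(y'-\Phi(t,y),\varphi)_\CH=0$ for all test functions $\varphi$. At fixed $v$, the inner product of $\CH$ is given by a Fourier multiplier in $x$ with symbol at least $1$. Hence $y'=\Phi(t,y)$.

Start from $t_0=0$. The solution satisfies \eqref{aps}, so \eqref{apr} gives $\|y\|_\CH^2\leq C\vps^{-4/3}\leq\vps^{-3/2}$ on the whole interval constructed so far. We may thus restart at its endpoint, and we reach $t_*$ in finitely many steps. The energy estimates of both theorems follow from \eqref{apr} and Lemma \ref{app}. Furthermore, by \eqref{Fa},
\[
\|\FM^{-1/2}(F^\vps-\FM)\|_{H^2}+\|[E^\vps-E,B^\vps-B]\|_{H^2}\lesssim\vps\tau+\vps^{k-1}\CE^{1/2}\lesssim\vps\tau .
\]

\medskip\noindent\emph{Step 2. Nonnegativity and uniqueness.}
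By \eqref{Fa} and \eqref{small}, $\sup_x|\vv^7(F^\vps-\FM)|_2\lesssim\vps\tau$. Lemmas \ref{tri} and \ref{gar} then give, for every $G$,
\begin{equation}\label{low}
\Big\lag\frac1\vps\CC(F^\vps,G)+K^\vps\cdot\na_vG,\vv^{14}G\Big\rag\leq-\frac\delta\vps\|\vv^7G\|_D^2+\frac C\vps\|\vv^7G\|^2 .
\end{equation}
Take $G=\min(F^\vps,0)$. Its norms in \eqref{low} are finite, because $|G|+\FM=|F^\vps-\FM|$ where $F^\vps<0$. Testing the kinetic equation with $\vv^{14}G$ shows that the left side of \eqref{low} equals $\frac12\frac d{dt}\|\vv^7G\|^2$. Since $G(0)=0$, we get $F^\vps\geq0$.

Let $[\tilde F,\tilde E,\tilde B]$ be another solution with the same data, and now take $G=F^\vps-\tilde F$. Then
\[
\CT G=\frac1\vps\CC(F^\vps,G)+K^\vps\cdot\na_vG+\frac1\vps\CC(G,\tilde F)+(K^\vps-\tilde K)\cdot\na_v\tilde F .
\]
Put $I=\|\vv^7G\|^2+\|[E^\vps-\tilde E,B^\vps-\tilde B]\|^2$. By \eqref{low}, Lemma \ref{tri}, \eqref{lor} and the Maxwell equations,
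\[
I'\leq C_\vps\Big(1+\sup_x|\vv^9\tilde F|_D^2\Big)I .
\]
The coefficient is integrable in time, because the dissipation rate of $\tilde F$ is. Hence $I=0$. \qed

\begin{remark}\label{sharp}
We show that \eqref{estL} is optimal. In the Landau case $S$ is a polynomial in $\vps$. Let $\vps^jS^*$ be its lowest nonzero term, and let $\Xi$ be the left side of \eqref{estL}. Test \eqref{rem} with a fixed $\varphi\in C_c^\infty((0,t_e)\times\R^6)$ that is not orthogonal to $S^*$. The term $\CQ(\FM,F_R)$ depends only on $(f^\vps)^\perp$. So, by Lemma \ref{tri}, every term except $S$ contributes $O(\vps^{-1/2}\Xi^{1/2})$. Hence $\Xi\gtrsim\vps^{2j+1}$.

On the other hand, $\CE(0)$ can be smaller than any given power of $\vps$. Take $F^\vps=\FM+\chi(F^a-\FM)$ at $t=0$, where $\chi$ is a smooth cutoff to $|v|^2\lesssim L|\ln\vps|$ and $L$ is large. This datum is nonnegative for small $\vps$, because $|F^a-\FM|\leq C_q\vps\FM^q$ for all $q<1$.

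Finally, $j=k-1$ unless $\CR_{2k-1}\equiv0$. Changing the $i$-th component of the initial temperature gradient of $F_{2k-1}$ at a point changes $\CR_{2k-1}$ there by a nonzero multiple of $\xi_i(|\xi|^2-5)\FM$. So the exponent $2k-1$ cannot be raised in general.
\end{remark}

\section{Growth of the coefficients for the VML system}\label{growth}

It remains to prove Lemma \ref{gr} in the VML case. Time norms are taken over $[0,\tau]$. The integer $m\geq2$ will be bounded in terms of $k$, so \eqref{decay} covers all derivatives of $U_0$ that occur. We use the Strichartz estimate
\begin{equation}\label{str}
\|e^{it\sqrt{1-\Delta}}\varphi\|_{L^q(\R;L^p(\R^3))}\lesssim\|\varphi\|_{H^1},\qquad(q,p)=(2,6)\ \text{or}\ (4,3);
\end{equation}
see \cite{KT} and \cite[Section 1 and Appendix]{DF}.

\begin{lemma}\label{disp}
Let $\mathbb L\dot U=G$ and $\dot U(0)=0$, where $G=[G^u,G^s]$ enters only the equations for $\dot u$ and $\dot s$. For $(q,p)$ as in \eqref{str},
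\[
\|\dot U\|_{L^qW^{m,p}}\lesssim\|G\|_{L^1H^{m+2}}+\tau^{1/q}\|G\|_{L^1W^{m,p}} .
\]
\end{lemma}

\begin{proof}
We have $\na\cdot\dot E=-4\pi\dot\rho$ and $\na\cdot\dot B=0$. The velocity equation in \eqref{EM} can be written as
\[
\pa_tu+\na\big(\tfrac12|u|^2+\tfrac52\ta\big)-\ta\na s+E+u\times(B-\na\times u)=0 .
\]
Since $s=0$ and $B=\na\times u$, the functions $\dot s$ and $\Omega=\dot B-\na\times\dot u$ solve the transport equations
\[
\pa_t\dot s+u\cdot\na\dot s=G^s,\qquad
\pa_t\Omega+u\cdot\na\Omega=\Omega\cdot\na u-(\na\cdot u)\Omega-\na\ta\times\na\dot s-\na\times G^u .
\]
By \eqref{decay} and Gronwall's inequality,
\begin{equation}\label{tr}
\|\dot s\|_{L^\infty W^{m,p}}+\|\Omega\|_{L^\infty W^{m-1,p}}\lesssim\|G\|_{L^1W^{m,p}} .
\end{equation}

Let $O_j$ denote any term whose $L^1H^j$ norm is $O(\|G\|_{L^1H^{m+2}})$. By \eqref{lin} and \eqref{decay}, we may freeze the coefficients at the constant state, up to such terms. With $y=\na\times\dot B+4\pi\dot u$,
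\[
\pa_t\dot E=y+O_{m+2},\qquad\pa_t\dot s=O_{m+1},\qquad\pa_t\dot u=-\dot E-\tfrac{10}9\na\dot\rho-\tfrac49\na\dot s+O_{m+1}.
\]
Let $\Lambda$ act as $(4\pi-\Delta)^{1/2}$ on divergence-free fields and as $(4\pi-\frac{10}9\Delta)^{1/2}$ on gradients. Put $z=\dot E+\frac{16\pi}9\Lambda^{-2}\na\dot s$. Then $\pa_tz=y+O_{m+2}$ and $\pa_ty=-\Lambda^2z+O_{m+1}$, so that
\[
(\pa_t+i\Lambda)(\Lambda z+iy)=O_{m+1}.
\]
Duhamel's formula and \eqref{str}, after rescaling, give $\|[\Lambda z,y]\|_{L^qW^{m,p}}\lesssim\|G\|_{L^1H^{m+2}}$. We recover the unknowns from
\begin{gather*}
\dot E=z-\tfrac{16\pi}9\Lambda^{-2}\na\dot s,\qquad(4\pi-\Delta)\dot B=\na\times y+4\pi\Omega,\\
4\pi\dot\rho=-\na\cdot\dot E,\qquad4\pi\dot u=y-\na\times\dot B .
\end{gather*}
By Mikhlin's theorem and \eqref{tr}, the first line gives the required bound for $\dot E$ and $\dot B$, even in $L^qW^{m+1,p}$. The second line then gives it for $\dot\rho$ and $\dot u$.
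\end{proof}

\begin{proof}[Proof of Lemma \ref{gr}]
We prove that
\begin{equation}\label{U}
\begin{gathered}
\|U_1\|_{L^\infty H^{m_1}}+\|U_1\|_{L^2W^{m_1-1,6}}\lesssim\tau,\qquad
\|U_2\|_{L^\infty H^{m_2}}+\|U_2\|_{L^4W^{m_2-1,3}}\lesssim\tau^{9/4},\\
\|U_n\|_{L^\infty H^{m_n}}\lesssim\tau^{(3n-2)/2}\qquad(3\leq n\leq2k-1).
\end{gathered}
\end{equation}
In particular $\|U_n\|_{L^\infty H^{m_n}}\lesssim\tau^{(3n-1)/2}$ for all $n$. This gives the first assertion of the lemma, as $H^{m_n}$ is an algebra. We use two consequences of the Leibniz rule and Sobolev's inequality:
\[
W^{m,p}\cdot H^m\subset H^m\quad(p=2,3,6),\qquad W^{m,3}\cdot W^{m,p}\subset H^m\quad(p=3,6).
\]

\medskip\noindent\emph{Step 1. The first two coefficients.}
Let $\bar U_1,\bar U_2$ be the coefficients with zero initial data, and let $\bar G_2$ be the source for $\bar U_2$. Their regularity is limited only by that of $U_0$, so we need not count derivatives. The source $G_1$ depends only on $U_0$, and \eqref{decay} gives $\|G_1\|_{H^m}\lesssim1$ and $\|G_1\|_{W^{m,6}}\lesssim(1+t)^{-2/3}$. By \eqref{lin} and Lemma \ref{disp}, $\bar U_1=O(\tau)$ in $L^\infty H^m$ and in $L^2W^{m,6}$. By interpolation the same holds in $L^4W^{m,3}$. Since $\bar G_2$ is at most quadratic in $\bar U_1$, H\"older's inequality gives
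\[
\|\bar G_2\|_{L^1H^m}\lesssim\tau^2+\tau^{1/4}\|\bar U_1\|_{L^2W^{m+1,6}}\|\bar U_1\|_{L^4W^{m+1,3}}\lesssim\tau^{9/4},\qquad
\|\bar G_2\|_{L^1W^{m,3}}\lesssim\tau^2 .
\]
So $\bar U_2=O(\tau^{9/4})$ in $L^\infty H^m$ and in $L^4W^{m,3}$, again by \eqref{lin} and Lemma \ref{disp}.

For general data, \eqref{lin} gives $\|U_1-\bar U_1\|_{H^{m_1}}\lesssim1$. Then $\|G_2-\bar G_2\|_{H^{m_2}}\lesssim\tau$, and so $\|U_2-\bar U_2\|_{H^{m_2}}\lesssim\tau^2$. With $H^1\subset L^3\cap L^6$, the first line of \eqref{U} follows.

\medskip\noindent\emph{Step 2. Induction.}
Let $3\leq n\leq2k$, assume \eqref{U} for the indices below $n$, and put $m=m_n+1$. Let $A\in\CA_n'$ be a monomial \eqref{mon}. We claim that
\begin{equation}\label{cl}
\|A\|_{L^2H^m}\lesssim\tau^{(3n-3)/2},
\end{equation}
unless $n=3$ and $A=cU_1U_2$. By \eqref{count}, all the norms used below are controlled by \eqref{U}.

If $d\leq1$, then $\|A\|_{L^\infty H^m}\lesssim\tau^{(3n-4)/2}$, which gives \eqref{cl}. If $d\geq2$, put a factor of smallest index $i$ in $L^2W^{m,p}$, with $p=6,3,2$ for $i=1$, $i=2$, $i\geq3$ respectively. Its norm is $O(\tau^{(3i-1)/2})$. Put the other factors in $L^\infty H^m$. This gives $\|A\|_{L^2H^m}\lesssim\tau^{(3\sum i_l-d)/2}$, with an extra factor $\tau^{-1/2}$ if some index is at least $3$. So \eqref{cl} holds unless $d=2$, $i_1+i_2=n$ and $i_1,i_2\leq2$. The two remaining monomials satisfy
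\begin{align*}
n=4:&\quad\|cU_2U_2\|_{L^2H^m}\lesssim\|U_2\|_{L^4W^{m,3}}^2\lesssim\tau^{9/2},\\
n=3:&\quad\|cU_1U_2\|_{L^1H^m}\lesssim\tau^{1/4}\|U_1\|_{L^2W^{m,6}}\|U_2\|_{L^4W^{m,3}}\lesssim\tau^{7/2}.
\end{align*}
This proves the claim, and it shows that $\|A\|_{L^1H^m}\lesssim\tau^{(3n-2)/2}$ in all cases. For $n<2k$, \eqref{Un} and \eqref{lin} now give \eqref{U} for $U_n$. For $n=2k$, \eqref{cl} gives the second assertion of the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Caf} R. E. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation, \emph{Comm. Pure Appl. Math.} \textbf{33} (1980), 651--666.

\bibitem{CM} K. Carrapatoso and S. Mischler, Landau equation for very soft and Coulomb potentials near Maxwellians, \emph{Ann. PDE} \textbf{3} (2017), Paper No. 1.

\bibitem{DF} P. D'Ancona and L. Fanelli, Strichartz and smoothing estimates for dispersive equations with magnetic potentials, \emph{Comm. Partial Differential Equations} \textbf{33} (2008), 1082--1112.

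\bibitem{DYY} R. Duan, D. Yang and H. Yu, Compressible fluid limit for smooth solutions to the Landau equation, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} \textbf{42} (2025), 1375--1453.

\bibitem{DYZ} R. Duan, T. Yang and H. Zhao, The Vlasov-Poisson-Boltzmann system for soft potentials, \emph{Math. Models Methods Appl. Sci.} \textbf{23} (2013), 979--1028.

\bibitem{DY} R. Duan and H. Yu, The Vlasov-Poisson-Landau system near a local Maxwellian, \emph{Adv. Math.} \textbf{362} (2020), 106956.

\bibitem{GM} P. Germain and N. Masmoudi, Global existence for the Euler-Maxwell system, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{47} (2014), 469--503.

\bibitem{Guo} Y. Guo, The Landau equation in a periodic box, \emph{Comm. Math. Phys.} \textbf{231} (2002), 391--434.

\bibitem{GuoVPL} Y. Guo, The Vlasov-Poisson-Landau system in a periodic box, \emph{J. Amer. Math. Soc.} \textbf{25} (2012), 759--812.

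\bibitem{GJ} Y. Guo and J. Jang, Global Hilbert expansion for the Vlasov-Poisson-Boltzmann system, \emph{Comm. Math. Phys.} \textbf{299} (2010), 469--501.

\bibitem{GJJ} Y. Guo, J. Jang and N. Jiang, Local Hilbert expansion for the Boltzmann equation, \emph{Kinet. Relat. Models} \textbf{2} (2009), 205--214.

\bibitem{GX} Y. Guo and Q. Xiao, Global Hilbert expansion for the relativistic Vlasov-Maxwell-Boltzmann system, \emph{Comm. Math. Phys.} \textbf{384} (2021), 341--401.

\bibitem{IP} A. D. Ionescu and B. Pausader, Global solutions of quasilinear systems of Klein-Gordon equations in 3D, \emph{J. Eur. Math. Soc.} \textbf{16} (2014), 2355--2431.

\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} \textbf{120} (1998), 955--980.

\bibitem{LLXZ} Y. Lei, S. Liu, Q. Xiao and H. Zhao, Hilbert expansion for kinetic equations with non-relativistic Coulomb collision, arXiv:2209.15201.

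\bibitem{LLXZ2} Y. Lei, S. Liu, Q. Xiao and H. Zhao, Global Hilbert expansion for some non-relativistic kinetic equations, arXiv:2310.11745.

\bibitem{LYY} T.-P. Liu, T. Yang and S.-H. Yu, Energy method for Boltzmann equation, \emph{Phys. D} \textbf{188} (2004), 178--192.

\bibitem{Majda} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, New York, 1984.

\bibitem{OWX} Z. Ouyang, L. Wu and Q. Xiao, Hilbert expansion for Coulomb collisional kinetic models, \emph{Quart. Appl. Math.}, doi:10.1090/qam/1689.

\bibitem{Sn} S. Snelson, Gaussian bounds for the inhomogeneous Landau equation with hard potentials, arXiv:1805.10264.

\bibitem{SG} R. M. Strain and Y. Guo, Exponential decay for soft potentials near Maxwellian, \emph{Arch. Ration. Mech. Anal.} \textbf{187} (2008), 287--339.

\end{thebibliography}

\end{document}
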